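\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Stable Principal Component Pursuit\\ Without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Li, Wright, Cand\`es and Ma proved that a relaxed form of Principal Component Pursuit (PCP) stably estimates an incoherent low-rank matrix when all of its entries are noisy and a constant fraction of them, at random locations, are grossly corrupted. Their proof depends on the dual certificate constructed for noiseless PCP. We give a short, self-contained proof that uses no certificate and no earlier recovery result. The theorem follows in a few lines from an inequality limiting the $\ell_1$ mass that any matrix can place on a random set of entries. That inequality needs only Jensen's inequality, scalar tail bounds and a union bound. The argument also proves more than the original theorem: the rank may be larger by a logarithmic factor, the signs of the corruptions may depend on their locations, and the error is bounded in the entry-wise $\ell_1$ norm.
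\end{abstract}

\section{Introduction}
Many large data matrices are close to having low rank. The measurements that produce them suffer from two kinds of error: small perturbations of every entry, and occasional entries that are entirely wrong. A useful estimate of the low-rank part has to withstand both.

\paragraph{Classical Principal Component Analysis}
If $M=L_0+Z_0$, with $L_0$ of low rank and $Z_0$ small, then truncating the singular value decomposition (SVD) of $M$ estimates $L_0$ well. This deals with the first kind of error only, since one sufficiently large entry takes over the leading singular vectors.

\paragraph{Robust PCA via Principal Component Pursuit}
Suppose now that
\[
M=L_0+S_0+Z_0\in\R^{n\times n},\qquad \|Z_0\|_F\le\delta,
\]
where $S_0$ is sparse and its entries may have any size. Zhou et al.\ \cite{ZLWCM} estimate $(L_0,S_0)$ by solving\footnote{We write $\|A\|_*$, $\|A\|$ and $\|A\|_F$ for the nuclear, spectral and Frobenius norms. Also $\|A\|_1=\sum_{ij}|A_{ij}|$, $\|A\|_\infty=\max_{ij}|A_{ij}|$ and $\langle A,B\rangle=\sum_{ij}A_{ij}B_{ij}$. Logarithms are natural, and $n\ge2$.}
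\begin{equation}\label{eq:program}
\min_{L,S}\ \|L\|_*+\lambda\|S\|_1\quad\text{s.t.}\quad\|M-L-S\|_F\le\delta,
\end{equation}
with $\lambda=1/\sqrt n$. The case $\delta=0$ is PCP, whose exact recovery was established in \cite{CLMW} and, under other hypotheses, in \cite{CSPW}.

\paragraph{Main Assumptions}
Fix $L_0$ of rank $r$, with compact SVD $L_0=U\Sigma V^*$. As in \cite{CLMW,ZLWCM}, we assume that for all standard basis vectors $e_i$,
\begin{equation}\label{eq:inc}
\|U^*e_i\|^2,\ \|V^*e_i\|^2\le\frac{\mu r}{n},\qquad
\|UV^*\|_\infty\le\frac{\sqrt{\mu r}}{n}.
\end{equation}
The support $\Omega$ of $S_0$ is a uniformly random set of $m$ entries. The result to be reproved is the following.

\begin{theorem}[{\cite[Theorem 2]{ZLWCM}}]\label{thm:old}
There are numerical constants $\rho_r',\rho_s',C>0$ with this property. If \eqref{eq:inc} holds, $r\le\rho_r'n\mu^{-1}(\log n)^{-2}$ and $m\le\rho_s'n^2$, then with high probability over $\Omega$, for every $Z_0$ with $\|Z_0\|_F\le\delta$, the solution $(\hat L,\hat S)$ of \eqref{eq:program} obeys
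\[
\|\hat L-L_0\|_F^2+\|\hat S-S_0\|_F^2\le Cn^2\delta^2 .
\]
\end{theorem}

The explicit bound in \cite{ZLWCM} is $(8\sqrt5\,n+\sqrt2)^2\delta^2$, which is at least $320n^2\delta^2$. The failure probability, inherited from \cite{CLMW}, is $O(n^{-10})$.

\subsection{Main Result of This Paper}
We prove Theorem~\ref{thm:old} in a stronger form.

\begin{theorem}\label{thm:main}
There are numerical constants $\rho_r,\rho_s,c>0$ with this property. Let $L_0$ obey \eqref{eq:inc}, let $\Omega$ be a uniformly random set of $m$ entries, and suppose that
\begin{equation}\label{eq:size}
r\le\rho_r\,n\mu^{-1}(\log n)^{-1},\qquad m\le\rho_sn^2 .
\end{equation}
With probability at least $1-cn^{-10}$, simultaneously for all $S_0$ supported in $\Omega$, all $\delta\ge0$ and all $Z_0$ with $\|Z_0\|_F\le\delta$, every solution of \eqref{eq:program} obeys
\begin{equation}\label{eq:l1}
\|\hat L-L_0\|_1\le8n\delta,\qquad\|\hat S-S_0\|_1\le10n\delta .
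\end{equation}
\end{theorem}

Since $\|A\|_F\le\|A\|_1$, Theorem~\ref{thm:old} follows with $C=164$, $\rho_r'=\rho_r\log2$ and $\rho_s'=\rho_s$. Taking $\delta=0$ gives the exact recovery theorem of \cite{CLMW} as well. Rectangular matrices are treated in Section~\ref{sec:disc}.

\subsection{Relations to Existing Work}
The proof in \cite{ZLWCM}, modeled on \cite{CP}, shows that a dual certificate implies stability. Most of the difficulty lies in the existence of the certificate, which is imported from \cite{CLMW}. Its construction uses a reduction to random signs, concentration inequalities for random operators, the golfing scheme of Gross \cite{Gross}, and the analysis of a Neumann series. Every proof of Theorem~\ref{thm:old} that we know of goes through such a certificate, as do the analyses of variants of \eqref{eq:program} in \cite{BF,ZYW}. The proof below replaces both the construction and the stability argument, and uses none of these four tools.

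Error bounds in the $\ell_1$ norm have been derived from certificates before, for deterministic supports in \cite{HKZ} and for dense random errors in \cite{BF}. In particular, \cite[Lemma~3]{BF} is a close relative of \eqref{eq:basic} below. Much smaller Frobenius error bounds are known when the noise and the signs are random \cite{CFMY}, but they do not cover arbitrary $Z_0$.

The closest statement to our key inequality \eqref{eq:key} is due to Gong, Lai and Ma \cite{GLM}, in a study of nonconvex robust PCA. Using generic chaining, they show that a random set carries less than half of the $\ell_1$ mass of each matrix in the tangent space at $L_0$. They need the set to have density $O(1/\log n)$ and the rank to be $O(\sqrt{n/\mu}/\log n)$. Inequality \eqref{eq:key} applies to all matrices, throughout the range \eqref{eq:size}.

Our techniques are classical. Reducing $\ell_1$ recovery to a bound on the mass carried by the support is familiar from \cite{DH}. Lemma~\ref{lem:compare} merges symmetrization with the contraction principle \cite{LT}, and its proof adapts the usual coordinate-wise argument (see \cite{MZ}). Following contraction by an $\ell_\infty$ bound on a projected random vector is the method of Talagrand \cite{Tal} and of Cohen and Peng \cite{CohenPeng} for sampling subspaces of $\ell_1$. Following it by a spectral norm bound is common in low-rank estimation, for example in \cite{EvdG}. Our contribution is to apply the first bound on the tangent space and the second on its complement, and to observe that this makes the certificate unnecessary.

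\section{Notation and Outline of Analysis}\label{sec:outline}
Let $\P_\Omega$ set the entries outside $\Omega$ to zero. The tangent space is $T=\{UX^*+YV^*:X,Y\in\R^{n\times r}\}$. The orthogonal projections onto $T^\perp$ and $T$ are
\[
\P_{T^\perp}H=(I-UU^*)H(I-VV^*)
\]
and $\P_TH=H-\P_{T^\perp}H$. We fix the constants
\[
\kappa=1536,\qquad\rho_s=e^{-\kappa}/4,\qquad\rho_r=1/25 .
\]
They are chosen to keep the proof short, and Section~\ref{sec:disc} gives a more reasonable $\rho_s$.

Incoherence enters in two ways. First, \eqref{eq:inc} and \eqref{eq:size} give
\begin{align}
\|\P_T(e_ie_j^*)\|_F^2&=1-(1-\|U^*e_i\|^2)(1-\|V^*e_j\|^2)\nonumber\\
&\le2\mu r/n\le2\rho_r/\log n.\label{eq:lev}
\end{align}
Second, $\mu r\le n/(25\log2)\le n/16$, so that
\begin{equation}\label{eq:uv}
\|UV^*\|_\infty\le\lambda/4 .
\end{equation}

The analysis rests on one fact: a matrix can concentrate on $\Omega$ only if its component in $T^\perp$ has a large nuclear norm.

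\begin{prop}\label{prop:key}
Under the hypotheses of Theorem~\ref{thm:main}, with probability at least $1-cn^{-10}$, every $H\in\R^{n\times n}$ obeys
\begin{equation}\label{eq:key}
\|\P_\Omega H\|_1\le\frac14\|H\|_1+\frac{\sqrt n}{4}\|\P_{T^\perp}H\|_* .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:key}]
Suppose \eqref{eq:key} holds for all $H$. This event does not involve $S_0$, $Z_0$ or $\delta$. Write
\[
\hat L=L_0+H,\qquad\hat S=S_0-H+D .
\]
Both $\hat L+\hat S$ and $L_0+S_0$ are within Frobenius distance $\delta$ of $M$, and $D$ is their difference. Hence $\|D\|_1\le n\|D\|_F\le2n\delta$.

Let $U_1\Sigma_1V_1^*$ be a compact SVD of $\P_{T^\perp}H$. Since $U^*U_1=0$ and $V^*V_1=0$, we have $\|UV^*+U_1V_1^*\|\le1$. Pairing this matrix with $\hat L$ and using \eqref{eq:uv} gives
\begin{align*}
\|\hat L\|_*-\|L_0\|_*&\ge\langle UV^*,H\rangle+\|\P_{T^\perp}H\|_*\\
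&\ge-\tfrac\lambda4\|H\|_1+\|\P_{T^\perp}H\|_* .
\end{align*}
Since $S_0$ vanishes outside $\Omega$, the triangle inequality and \eqref{eq:key} give
\begin{align*}
\lambda\|\hat S\|_1-\lambda\|S_0\|_1&\ge\lambda\big(\|H\|_1-2\|\P_\Omega H\|_1-\|D\|_1\big)\\
&\ge\tfrac\lambda2\|H\|_1-\tfrac12\|\P_{T^\perp}H\|_*-\lambda\|D\|_1 .
\end{align*}
The two left-hand sides sum to at most zero, because $(L_0,S_0)$ is feasible. Adding and multiplying by $4/\lambda$, we obtain
\begin{equation}\label{eq:basic}
\|H\|_1+2\sqrt n\,\|\P_{T^\perp}H\|_*\le4\|D\|_1\le8n\delta .
\end{equation}
Finally, $\|\hat S-S_0\|_1\le\|H\|_1+\|D\|_1\le10n\delta$.
\end{proof}

It remains to prove Proposition~\ref{prop:key}. The obstacle is that $\|\P_\Omega H\|_1$ is not linear in $H$. Section~\ref{sec:lemmas} compares its fluctuation with a random linear function $\langle G,H\rangle$ and bounds that function by duality. Section~\ref{sec:proof} combines the two steps.

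\section{Two Lemmas}\label{sec:lemmas}
Let $B$ and $B'$ be independent $n\times n$ matrices with i.i.d.\ entries, equal to $1$ with probability $\rho$ and to $0$ otherwise. Put $G=B-B'$. The first lemma removes the absolute values.

\begin{lemma}\label{lem:compare}
For every nonempty compact set $K\subset\R^{n\times n}$ and every continuous $p:K\to\R$,
\begin{multline*}
\E\max_{H\in K}\Big[\sum_{ij}(B_{ij}-\rho)|H_{ij}|-p(H)\Big]\\
\le\E\max_{H\in K}\big[\langle G,H\rangle-p(H)\big].
\end{multline*}
\end{lemma}
\begin{proof}
We replace the terms $(B_{ij}-\rho)|H_{ij}|$ by $G_{ij}H_{ij}$ one at a time, and show that no replacement lowers the expected maximum. Fix $(i,j)$ and condition on all entries of $B,B'$ except $b=B_{ij}$ and $b'=B'_{ij}$. Collect all other terms, including $-p$, into a function $a(H)$. The function
\[
f(t)=\max_{H\in K}\,[a(H)+tH_{ij}]
\]
is convex. Choose $s\in\{-1,1\}$ to maximize $f(s(1-\rho))$. This choice does not depend on $b$ or $b'$, and
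\[
\max_{H\in K}\,[a(H)+(b-\rho)|H_{ij}|]\le f\big(s(b-\rho)\big).
\]
Indeed, for $b=1$ the two sides are equal by the choice of $s$, and for $b=0$ we use $-\rho|H_{ij}|\le-s\rho H_{ij}$. Jensen's inequality in $b'$ and the symmetry of $b-b'$ now give
\[
\E f\big(s(b-\rho)\big)\le\E f\big(s(b-b')\big)=\E f(G_{ij}).
\]
The last quantity is the expected maximum after the replacement.
\end{proof}

The second lemma bounds the linear function. From here on we take
\[
p(H)=\frac18\|H\|_1+\frac{\sqrt n}{4}\|\P_{T^\perp}H\|_* .
\]

\begin{lemma}\label{lem:linear}
Assume \eqref{eq:lev} and $2\rho\le e^{-\kappa}$. Except with probability at most $\eta=2n^{-73}+e^{-n}$, we have $\langle G,H\rangle\le p(H)$ for all $H$.
\end{lemma}
\begin{proof}
Splitting $H$ along $T$ and $T^\perp$ gives
\[
\langle G,H\rangle\le\|\P_TG\|_\infty\|H\|_1+\|G\|\,\|\P_{T^\perp}H\|_* .
\]
So it suffices to show that $\|\P_TG\|_\infty\le1/8$ and $\|G\|\le\sqrt n/4$. Both follow from one scalar tail bound.

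Each $G_{ij}$ is symmetric, lies in $\{0,\pm1\}$, and is nonzero with probability at most $e^{-\kappa}$. Since $e^{-\kappa}\le k!/\kappa^k$ and $(2k)!\ge(k!)^2$,
\[
\E e^{tG_{ij}}\le1+\sum_{k\ge1}\frac{e^{-\kappa}t^{2k}}{(2k)!}\le e^{t^2/\kappa}.
\]
By independence, $\E e^{t\langle G,A\rangle}\le e^{t^2v/\kappa}$ for any fixed $A$ and $v>0$ with $\|A\|_F^2\le v$. Markov's inequality with $t=\kappa/(16v)$ yields
\begin{equation}\label{eq:tail}
\Prob\big(\langle G,A\rangle>\tfrac18\big)\le e^{-\kappa/(256v)}=e^{-6/v}.
\end{equation}

Apply \eqref{eq:tail} to the $2n^2$ matrices $\pm\P_T(e_ie_j^*)$, with $v=2\rho_r/\log n$ by \eqref{eq:lev}. This gives
\[
\Prob\big(\|\P_TG\|_\infty>\tfrac18\big)\le2n^2\,n^{-3/\rho_r}=2n^{-73}.
\]

Next, let $\mathcal N$ be a maximal $1/4$-separated subset of the unit sphere of $\R^n$. Comparing volumes shows that $|\mathcal N|\le9^n$. Moving unit vectors $x,y$ to their nearest points in $\mathcal N$ changes $x^*Gy$ by at most $\|G\|/2$, so $\|G\|\le2\max_{x,y\in\mathcal N}x^*Gy$. Applying \eqref{eq:tail} to the matrices $xy^*/\sqrt n$ for $x,y\in\mathcal N$, with $v=1/n$, gives
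\[
\Prob\big(\|G\|>\sqrt n/4\big)\le81^ne^{-6n}\le e^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

{\bf a. Independent locations.} Take $\rho=2\rho_s$, so that $2\rho=e^{-\kappa}$ and $\rho\le1/16$. Let $\Omega'$ be the support of $B$, and define
\begin{align*}
X&=\max_{\|H\|_1\le1}\big[\|\P_{\Omega'}H\|_1-\rho\|H\|_1-p(H)\big],\\
Y&=\max_{\|H\|_1\le1}\big[\langle G,H\rangle-p(H)\big].
\end{align*}
Both are nonnegative, since $H=0$ is allowed. We always have $Y\le\|G\|_\infty\le1$, and Lemma~\ref{lem:linear} says that $Y=0$ except with probability at most $\eta$. By Lemma~\ref{lem:compare},
\[
\E X\le\E Y\le\eta .
\]
Hence $X\le1/16$ except with probability at most $16\eta$. When $X\le1/16$, every $H$ with $\|H\|_1=1$ obeys
\[
\|\P_{\Omega'}H\|_1\le\frac1{16}+\rho+\frac18+\frac{\sqrt n}4\|\P_{T^\perp}H\|_* .
\]
The three constants sum to at most $1/4$. By homogeneity, $\Omega'$ satisfies \eqref{eq:key} for all $H$.

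{\bf b. A fixed number of locations.} Let $q_k$ be the probability that a uniformly random set of $k$ entries violates \eqref{eq:key} for some $H$. Enlarging a set preserves a violation, so $q_k$ is nondecreasing in $k$. Given its size, $\Omega'$ is uniformly distributed. Part~a therefore gives
\[
q_m\,\Prob(|\Omega'|\ge m)\le16\eta .
\]
The size $|\Omega'|$ has mean $\nu=\rho n^2\ge2m$ and variance at most $\nu$. By Chebyshev's inequality,
\[
\Prob(|\Omega'|\le m-1)\le\frac{\nu}{(\nu/2+1)^2}\le\frac12 .
\]
Thus $q_m\le32\eta\le cn^{-10}$ for a numerical constant $c$. This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{thm:main} and~\ref{thm:old}.\hfill$\square$

\section{Discussion}\label{sec:disc}
The same proof covers $n_1\times n_2$ matrices. Put $n=\max(n_1,n_2)$, $d=\min(n_1,n_2)$ and $\lambda=1/\sqrt n$. Incoherence now means $\|U^*e_i\|^2\le\mu r/n_1$, $\|V^*e_j\|^2\le\mu r/n_2$ and $\|UV^*\|_\infty^2\le\mu r/(n_1n_2)$. Assume $\mu r\le\rho_rd/\log n$ and $m\le\rho_sn_1n_2$. Then \eqref{eq:lev} holds with $2\mu r/d$ as its middle bound, \eqref{eq:uv} is unchanged, and the union bounds in Lemma~\ref{lem:linear} have no more terms than before. Proposition~\ref{prop:key} follows, with $\nu=\rho n_1n_2$ in part~b. Since now $\|D\|_1\le2\sqrt{n_1n_2}\,\delta$, we obtain
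\[
\|\hat L-L_0\|_F^2+\|\hat S-S_0\|_F^2\le164\,n_1n_2\delta^2,
\]
which is the rectangular form stated in \cite{ZLWCM}.

We return to square matrices. The very small value of $\rho_s$ comes only from the net bound on $\|G\|$, and a standard random matrix estimate improves it. Let $W$ be an $N\times N$ symmetric matrix whose entries on and above the diagonal are independent, symmetrically distributed and bounded by $1$, with $\sum_j\E W_{ij}^2\le\sigma^2$ for all $i$. By \cite[Corollary~3.12]{BvH}, there is a numerical $c'>0$ such that
\[
\Prob(\|W\|\ge2.2\sigma+t)\le Ne^{-c't^2}\quad\text{for all }t\ge0 .
\]
Take $\rho=1/200$ and apply this to $\left(\begin{smallmatrix}0&G\\G^*&0\end{smallmatrix}\right)$, with $\sigma=\sqrt n/10$ and $t=0.03\sqrt n$. Then $\|G\|\le\sqrt n/4$ except with exponentially small probability. For $\|\P_TG\|_\infty$, replace \eqref{eq:tail} by Hoeffding's bound $e^{-1/(128v)}$. Theorem~\ref{thm:main} then holds with $\rho_s=1/400$ and $\rho_r=1/3072$.

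Finally, \cite{ZLWCM} asks whether the factor $n$ in the error bound can be removed. In the $\ell_1$ norm it cannot. If $J$ is the all-ones matrix, the choices $(L_0,Z_0)=(J,\delta J/n)$ and $((1+\delta/n)J,0)$ give the same data, yet their low-rank parts are at $\ell_1$ distance $n\delta$. In the Frobenius norm the factor can be reduced. Expanding $H=\hat L-L_0$ in the basis $e_ie_j^*$ and using \eqref{eq:lev} gives $\|\P_TH\|_F\le\sqrt{2\mu r/n}\,\|H\|_1$. With \eqref{eq:basic},
\begin{align*}
\|\hat L-L_0\|_F&\le\sqrt{2\mu r/n}\,\|H\|_1+\|\P_{T^\perp}H\|_*\\
&\le\big(8\sqrt{2\mu r}+4\big)\sqrt n\,\delta,
\end{align*}
and $\|\hat S-S_0\|_F$ exceeds this bound by at most $2\delta$. We do not determine the best possible Frobenius bound.

\end{document}
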